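\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Logarithmic Violation of the Lam-Tung Relation\\ in the Drell-Yan Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lam-Tung relation has been argued to hold to all orders in QCD for the
leading logarithms at small transverse momentum $q_T$ of a Drell-Yan pair of
mass $Q$. We show that it fails for the leading logarithm already at order
$\alpha_s^2$. With $L=\ln(Q^2/q_T^2)$, we derive the complete
$\alpha_s^2L^3$ and $\alpha_s^2L^2$ terms of the violation, for all partonic
channels and with full color dependence, as well as the leading
$\alpha_s^2L$ term of the gluon-gluon channel. Transverse momentum dependent
(TMD) factorization with kinematic power corrections reproduces the $L^3$
term but not the $L^2$ term, and we give the difference explicitly.
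Implications for resummation are discussed.
\end{abstract}

\section{Introduction}

The angular distribution of lepton pairs produced in hadronic collisions
gave early evidence that the Drell-Yan process \cite{DY} proceeds through
the annihilation of spin-1/2 partons. In QCD this property is expressed by
the Lam-Tung relation, $A_0=A_2$, between the polar and the $\cos2\phi$
coefficients, which is exact at order $\alpha_s$ \cite{LT}. Violations have
been measured with pion beams \cite{E615} and at the LHC \cite{LHC}. At
small $q_T$ they give access to the Boer-Mulders function \cite{Boer},
provided that the perturbative contribution is understood.

Boer and Vogelsang obtained the small-$q_T$ logarithms of the helicity
structure functions at order $\alpha_s$ \cite{BV}. Berger, Qiu and
Rodriguez-Pedraza then used current conservation to tie these logarithms to
the resummed angular-integrated cross section \cite{BQR}. They concluded
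that the leading divergent terms obey the Lam-Tung relation to all orders.
This conclusion is the basis of the perturbative discussion of the angular
distribution in the review by Peng and Qiu \cite{PQ}.

At fixed order, the violation starts at $\alpha_s^2$ \cite{Mirkes} and is
known numerically at $\alpha_s^3$ \cite{Gauld}. Camarda {\it et al.}
recently completed the closed-form $\alpha_s^2$ coefficient functions at
finite $q_T$, and checked them against the known leading-power
singularities \cite{CCFR}. The Lam-Tung combination is power suppressed, so
those singularities do not determine it, and resummed predictions keep its
numerator at fixed order \cite{CFRS}. A second line of work, going back to
Collins and Soper \cite{CS}, starts from the transverse motion of the
annihilating quarks. It includes the non-coplanarity picture of
Ref.~\cite{PCMT}, the $1/Q^2$ corrections to TMD factorization at large
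$N_c$ \cite{Balitsky}, and the kinematic power corrections of
Pilo\~neta and Vladimirov \cite{PV}. The approaches have been compared
numerically \cite{GT}. To our knowledge, the small-$q_T$ logarithms of the
violation in full QCD have not been derived before.

In this article we derive the two highest logarithms at order $\alpha_s^2$.
Section~\ref{sec:result} states the result and Sec.~\ref{sec:calc} gives
the calculation. Section~\ref{sec:comp} compares it with resummation and
with TMD factorization, and Sec.~\ref{sec:sum} contains a summary. The power
counting and the amplitudes are worked out in three appendices.

\section{Lepton angular distribution with $Q^2\gg q_T^2$}
\label{sec:result}

\subsection{The Lam-Tung combination}

We consider $A+B\to\gamma^*(q)+X$ in collinear factorization with $n_f$
massless flavors. The fractions $x_{A,B}=Qe^{\pm y}/\sqrt S$ are fixed
between 0 and 1, and the parton distribution functions (PDFs) $\phi$ are
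smooth. In terms of the helicity structure functions in the Collins-Soper
frame \cite{LT,PQ},
\begin{equation}
A_0=\frac{2W_L}{2W_T+W_L},\qquad
A_2=\frac{4W_{\Delta\Delta}}{2W_T+W_L},\qquad
\Sigma_i\equiv A_i\,\frac{d\sigma}{dQ^2\,dy\,dq_T^2}.
\end{equation}

We work in the frame where $y=0$, hadron $A$ moves along $+z$, and
${\bf q}_T$ points along $x$. The hadronic tensor is a sum over states of
$J^\mu J^{\nu*}$, with $J^\mu$ the matrix element of the current. Define
$J^\pm=J^0\pm J^z$ and $J^{r,l}=J^x\pm iJ^y$, and similarly for other
vectors. Since $-W^\mu{}_\mu=2W_T+W_L$ and $W^{yy}=W_T+W_{\Delta\Delta}$,
we have exactly
\begin{equation}
W_L-2W_{\Delta\Delta}=\sum\Lambda,\qquad
\Lambda=\re\!\left(J^rJ^{l*}-J^+J^{-*}\right).
\label{eq:Lambda}
\end{equation}

\subsection{Logarithms at order $\alpha_s^2$}

For two kernels $K$ and $K'$ we write
\begin{equation}
\{K,K'\}=\sum_{i,j}\int_{x_A}^1\frac{dz}{z}K_{qi}(z)\,
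\phi_{i/A}\Big(\frac{x_A}{z}\Big)
\int_{x_B}^1\frac{dz'}{z'}K'_{\bar qj}(z')\,
\phi_{j/B}\Big(\frac{x_B}{z'}\Big),
\end{equation}
and $\Phi=\{1,1\}=\phi_{q/A}(x_A)\phi_{\bar q/B}(x_B)$. The Born cross
section is $d\sigma/dQ^2dy=\sigma_0\sum_qe_q^2\Phi$, where
$\sigma_0=4\pi\alpha_{\rm em}^2/(3N_cSQ^2)$ and $q$ runs over quarks and
antiquarks. At order $\alpha_s$, the small-$q_T$ limits of $W_T$, $W_L$ and
$W_\Delta$ involve, respectively, the kernels \cite{BV,BQR}
\begin{align}
P_{qq}&=C_F\Big[\frac{1+z^2}{(1-z)_+}+\frac32\delta(1-z)\Big],&
P_{qg}&=T_R[z^2+(1-z)^2],\nonumber\\
P^L_{qq}&=P_{qq},& P^L_{qg}&=T_R[z^2+(1+z)^2],\label{eq:kernels}\\
\tilde P_{qq}&=C_F(1+z),& \tilde P_{qg}&=T_R(1-2z^2).\nonumber
\end{align}
Let $\bar P=(P+P^L)/2$, so that $\bar P_{qq}=P_{qq}$ and
$\bar P_{qg}=T_R(1+2z^2)$.

Our main result is that, at order $\alpha_s^2$ and for
$L=\ln(Q^2/q_T^2)\to\infty$,
\begin{equation}
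\Sigma_0-\Sigma_2=\frac{\sigma_0}{Q^2}\Big(\frac{\alpha_s}{\pi}\Big)^2
\Big[\sum_qe_q^2\left(c_3L^3+c_2L^2\right)+{\cal O}(L)\Big],
\label{eq:main}
\end{equation}
where, with $\beta_0=\frac{11}{3}C_A-\frac43T_Rn_f$,
\begin{equation}
c_3=\frac{C_F^2}{3}\,\Phi,\qquad
c_2=\frac{C_F}{2}\Big[\{\bar P,1\}+\{1,\bar P\}
-\Big(C_F+\frac{\beta_0}{2}\Big)\Phi\Big].
\label{eq:c}
\end{equation}
All partonic channels are included. The gluon-gluon channel does not
contribute to $c_3$ or $c_2$. Its contribution to the bracket in
Eq.~(\ref{eq:main}) is
\begin{equation}
\frac L4\sum_qe_q^2\Big[\{P^L,P\}+\{P,P^L\}
+2\{\tilde P,\tilde P\}\Big]_{i=j=g}+{\cal O}(1),
\label{eq:gg}
\end{equation}
with a positive coefficient of $L$.

\section{QCD contributions at order $\alpha_s^2$}
\label{sec:calc}

In every soft or collinear limit, the two-parton emission tensor reduces,
after the azimuthal average, to a multiple of the order-$\alpha_s$ tensor.
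The one-loop poles and the counterterms are also proportional to that
tensor, for which $\Lambda=0$. The real and virtual contributions to
$\Sigma_0-\Sigma_2$ are therefore separately finite and can be evaluated in
four dimensions. We call them $R$ and $V$, omitting the factor
$(\sigma_0/Q^2)(\alpha_s/\pi)^2$ and the charge-weighted flavor sum.

\subsection{Rapidity structure of two-parton emission}

Let the emitted partons have momenta $k_a,k_b$, rapidities $y_a,y_b$, and
complex transverse momenta $a=k_a^r$ and $b=k_b^r=-a-q_T$. We write
\begin{equation}
R=\int\frac{d^2a}{\pi}\int dy_a\,dy_b\,F ,
\end{equation}
where $F$ includes the PDFs. Set $k=|a|$ and $\ell=\ln(Q^2/k^2)$. For
$k\sim Q$ the two partons are hard and back to back in the transverse
plane, and the limit $q_T\to0$ is finite. All logarithms come from $k\ll Q$.

The two rapidities, ordered as $y_>\geq y_<$, define three gaps,
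\begin{equation}
\Delta_A=\ell/2-y_>,\qquad \Delta=y_>-y_<,\qquad \Delta_B=\ell/2+y_<,
\end{equation}
which add up to $\ell$. The support of the PDFs bounds $\Delta_{A,B}$ from
below. The following properties are shown in Appendix~\ref{app:A}.
\begin{enumerate}
\item[(i)] At fixed $a$ and $b$, $F$ has a finite limit when any set of
gaps becomes large, and approaches it exponentially.
\item[(ii)] For $\Delta_A\to\infty$, the only graphs that contribute are
those in which the parton from $A$ is a quark or antiquark whose line
carries the photon vertex. The same holds for $B$.
\item[(iii)] For $\Delta\to\infty$, $J^z$ is a sum of two terms. In each,
the single-emission amplitude $J^z$ of one side multiplies the ordinary
splitting amplitude of the other.
\end{enumerate}

By (i), $F$ is constant inside each of the two rapidity triangles
$y_a\gtrless y_b$, which have area $\ell^2/2$, except in strips of finite
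width along their edges. Hence
\begin{equation}
\int dy_a\,dy_b\,F=G_2\,\ell^2+G_1\,\ell+{\cal O}(\ell^0).
\label{eq:G}
\end{equation}
Here $G_2$ is the mean of the two plateau values, and $G_1$ is the excess
over the plateau, integrated across the edges. Both are homogeneous of
degree $-2$ in $a$ and $b$. If one transverse momentum is much smaller than
the other, the edges move by logarithms of their ratio. This does not raise
the power of $L$, because the infrared singularity of that region is absent
from $\Lambda$, which leaves a power of the ratio.

We need $G_2$ for all $a$ and $b$. The $G_1$ term can give $L^2$ only
through the logarithmic integral over $q_T\ll k\ll Q$, where corrections of
relative order $q_T/k$ contribute ${\cal O}(L)$. It is thus enough to know
its azimuthal average at $q_T=0$, which we call $g_1/k^2$:
\begin{equation}
R=\int_{k<Q}\frac{d^2a}{\pi}\,G_2\,\ell^2+\frac12\,g_1L^2+{\cal O}(L).
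\label{eq:R}
\end{equation}
At $q_T=0$ the term $J^rJ^{l*}$ averages to zero and current conservation
gives $J^0=0$. In computing $g_1$ we may therefore replace $\Lambda$ by
$|J^z|^2$.

\subsection{Two soft partons}

When both $\Delta_A$ and $\Delta_B$ are large, property (ii) leaves only an
annihilating quark line that radiates two gluons or a quark pair. For two
gluons, $\Lambda$ vanishes unless their helicities are opposite. Taking $a$
to have positive helicity, Appendix~\ref{app:B} gives
\begin{equation}
F=\frac{C_F\Phi}{|a|^2|b|^2}\,\re\Big\{ab\Big[C_F-\frac{C_A}{2}f^*\Big]
-ab^*\Big[C_F-\frac{C_A}{2}(h_++h_-^*-2h_+h_-^*)\Big]\Big\},
\label{eq:Fsoft}
\end{equation}
where
\begin{gather}
f=\frac{1-\xi\rho-\bar\xi\rho^*}{|1-\rho|^2},\qquad
h_+=\frac{\xi}{1-\rho^*},\qquad h_-=\frac{\bar\xi}{1-\rho},\nonumber\\
\rho=\frac{a\,k_b^+}{b\,k_a^+},\qquad
\xi=\frac{k_a^+}{k_a^++k_b^+},\qquad
\bar\xi=\frac{k_b^-}{k_a^-+k_b^-}.
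\label{eq:fh}
\end{gather}
The functions $f$ and $h_\pm$ tend to 1 for $y_a\gg y_b$ and to 0 for
$y_a\ll y_b$, so that
\begin{equation}
G_2=C_F\Phi\;\re\Big[\Big(C_F-\frac{C_A}{4}\Big)\frac1{a^*b^*}
-\frac{C_F}{a^*b}\Big].
\end{equation}
Expanding $1/b=-1/(a+q_T)$ in a geometric series gives the azimuthal
averages
\begin{equation}
\Big\langle\frac1{a^*b^*}\Big\rangle=\frac{\theta(q_T-k)}{q_T^2},\qquad
\Big\langle\frac{-1}{a^*b}\Big\rangle=\frac{\theta(k-q_T)}{k^2}.
\label{eq:avg}
\end{equation}
The first term of Eq.~(\ref{eq:R}) is then
\begin{equation}
C_F\Phi\Big[\frac{C_F}{3}L^3+\Big(C_F-\frac{C_A}{4}\Big)L^2\Big]+{\cal O}(L).
\label{eq:plateau}
\end{equation}

The edge at finite $\Delta$ is needed only for $b=-a$, where
$h_\pm=\xi^2$. Adding the quark pairs from Appendix~\ref{app:B}, we have
\begin{equation}
k^2\langle F\rangle=C_F\Phi\Big\{C_F-C_A\,\xi^2(1-\xi^2)
+T_Rn_f\left[\xi^3(1-\xi)+\xi(1-\xi)^3\right]\Big\}.
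\label{eq:pair}
\end{equation}
The first term is the plateau. Integrating the others with
$d(y_a-y_b)=d\xi/[\xi(1-\xi)]$ gives
\begin{equation}
g_1^{\rm pair}=C_F\Phi\Big(-\frac56C_A+\frac23T_Rn_f\Big).
\label{eq:gpair}
\end{equation}

\subsection{Collinear emission}

Consider first a single emission collinear to one beam, which leaves a
momentum fraction $z$ to the annihilating quark. For given helicities, its
probability is $(\alpha_s/2\pi)\,w(z)\,dz\,dk^2/k^2$. The tree amplitude,
quoted in Appendix~\ref{app:C}, produces a photon with spin $\pm1$ along
one of the two external quark legs, as seen in the photon rest frame. Let
this leg be tilted from the Collins-Soper axis by the angle $rk/Q$. The
non-emitting beam has $r=1$ and the emitting beam has $r=-1$. An outgoing
quark has $r=-1-2z/(1-z)$. The two helicity configurations have
\begin{align}
q\to q:\quad (w,r)&=\Big(\frac{C_Fz^2}{1-z},\,1\Big),\quad
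\Big(\frac{C_F}{1-z},\,-1\Big);\nonumber\\
g\to q:\quad (w,r)&=\Big(T_Rz^2,\,1\Big),\quad
\Big(T_R(1-z)^2,\,-\frac{1+z}{1-z}\Big).
\label{eq:wr}
\end{align}
For $z<1$ they give $\sum w=P$, $\sum wr^2=P^L$ and $\sum wr=-\tilde P$,
in agreement with Eq.~(\ref{eq:kernels}).

The ratio of $J^z$ to the leading transverse amplitude is linear in the
tilt. By (iii), the tilts from one emission on each side therefore add as
vectors. If $a$ is emitted on side $A$ and $b$ on side $B$, then
$A_0=|r_Aa-r_Bb|^2/Q^2$. The relative sign arises because the two beams are
tilted in opposite senses. For $q_T=0$ and $\Delta\to\infty$ we obtain
\begin{equation}
k^2\langle F\rangle\,dy_a\,dy_b=\frac14\sum w_Aw_B\,(r_A+r_B)^2\,
\phi_{i/A}\Big(\frac{x_A}{z_A}\Big)\phi_{j/B}\Big(\frac{x_B}{z_B}\Big)
\frac{dz_A}{z_A}\frac{dz_B}{z_B},
\label{eq:opp}
\end{equation}
summed over helicities and incoming partons.

The edge at finite $\Delta_A=\ln[z_A/(1-z_A)]$ is the limit $z_B\to1$.
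Only soft gluons survive on side $B$, with $r_B=\pm1$ and
$w_Bdz_B\to C_F\,dy_b$. The cross term cancels between the two helicities,
and the kernel on side $A$ becomes
$\frac12C_F\sum w_A(1+r_A^2)=C_F\bar P$. Its integral up to a large value
$\Delta_A=D$ is
\begin{equation}
C_F\{\bar P,1\}+C_F^2\Phi\left(2D-\tfrac32\right).
\end{equation}
The term proportional to $D$ is the plateau of the two triangles. Removing
it and adding the edge at $B$, we find
\begin{equation}
g_1^{\rm coll}=C_F\left[\{\bar P,1\}+\{1,\bar P\}-3C_F\Phi\right].
\label{eq:gcoll}
\end{equation}

For two incoming gluons, (ii) keeps both $\Delta_A$ and $\Delta_B$ finite.
There is then no rapidity logarithm, and there is no virtual contribution
at this order. The only logarithm comes from integrating
Eq.~(\ref{eq:opp}) over $q_T\ll k\ll Q$, which gives Eq.~(\ref{eq:gg}). Its
coefficient is positive because it is an integral of squares.

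\subsection{One-loop correction and the sum}

The one-loop amplitude for single emission is analyzed in
Appendix~\ref{app:C}. The Compton channel contributes only ${\cal O}(L)$.
In the annihilation channel, a soft gluon of fixed helicity gives
\begin{equation}
A_0-A_2=\frac{q_T^2}{Q^2}\,\frac{\alpha_s}{2\pi}
\left[C_A\ln|v_2|+{\cal O}(1)\right],
\label{eq:loopsoft}
\end{equation}
where $v_2Q^2$ is the invariant formed by the gluon and one of the incoming
quarks. The tree cross section per unit gluon rapidity is
$\sigma_0\Phi\,\alpha_sC_F/(\pi q_T^2)$, and $\ln|v_2|$ runs linearly from
$-L$ to 0 across the rapidity range. Therefore
\begin{equation}
V=-\frac14\,C_FC_A\,\Phi\,L^2+{\cal O}(L).
\label{eq:V}
\end{equation}

We now add Eqs.~(\ref{eq:plateau}) and (\ref{eq:V}) to
$\frac12(g_1^{\rm pair}+g_1^{\rm coll})L^2$. Apart from the terms with
$\bar P$, the coefficient of $C_F\Phi L^2$ is
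\begin{equation}
C_F\Big(1-\frac32\Big)-C_A\Big(\frac14+\frac5{12}+\frac14\Big)
+\frac13T_Rn_f=-\frac{C_F}{2}-\frac{\beta_0}{4}.
\end{equation}
This establishes Eqs.~(\ref{eq:main}) and (\ref{eq:c}). The three $C_A$
terms come from widely separated gluons, from neighboring gluons, and from
the loop. No renormalization enters any of them, so their combination with
the quark pairs into $\beta_0$ is a useful consistency check.

\section{Comparison with resummation and TMD factorization}
\label{sec:comp}

\subsection{Resummation based on current conservation}

The resummed structure functions of Refs.~\cite{BQR,PQ} amount to
$A_0=A_2=q_T^2/(Q^2+q_T^2)$. With $\bar\alpha=\alpha_sC_F/\pi$ and the
leading logarithms of the cross section \cite{CSS}, they predict
\begin{equation}
\Sigma_0=\Sigma_2=\bar\sigma
\Big(\bar\alpha L-\frac12\bar\alpha^2L^3+\dots\Big),\qquad
\bar\sigma=\frac{\sigma_0}{Q^2}\sum_qe_q^2\Phi .
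\end{equation}
We find instead $\Sigma_0-\Sigma_2=\bar\sigma\bar\alpha^2L^3/3+\dots$. The
violation has the same power of $q_T/Q$ and the same power of $L$ as the
second-order term being resummed, and two thirds of its magnitude. What
remains true is that $A_0-A_2$ carries a factor $q_T^2/Q^2$, as do $A_0$
and $A_2$ themselves.

Current conservation cannot exclude this term. If $Z^\mu$ is the
Collins-Soper polar axis, the tensor $Z^\mu Z^\nu$ is conserved and regular
at $q_T=0$. It can be added with a logarithmic coefficient without changing
any power singularity, and it affects only $W_L$. According to
Eq.~(\ref{eq:avg}), QCD generates it through two gluons with
$q_T<k<Q$ whose transverse momenta nearly cancel. For opposite helicities
their tilts of the photon spin add, although their recoils do not.

\subsection{TMD factorization with kinematic power corrections}

In the parton model \cite{CS} and in Eqs.~(2.52) and (2.54) of
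Ref.~\cite{PV}, the unpolarized TMDs $f_1$ contribute to
$\Sigma_0-\Sigma_2$ through their convolution with the weight
$8k_y^2/Q^2=4\,\re(ab-ab^*)/Q^2$. At order $\alpha_s^2$ both TMDs take
their perturbative form,
\begin{equation}
f_1(x,k)=\frac{\alpha_s}{2\pi^2k^2}
\Big[C_F\Big(\ln\frac{Q^2}{k^2}-\frac32\Big)\phi+P\otimes\phi\Big].
\end{equation}
Using Eq.~(\ref{eq:avg}), the convolution gives Eq.~(\ref{eq:c}) with
$\bar P$ replaced by $P$ and with $\beta_0$ omitted. Kinematic power
corrections thus account for all of $c_3$. At the next logarithm they miss
\begin{equation}
c_2-c_2^{\rm kin}=\frac{C_F}{2}
\Big[\{\delta P,1\}+\{1,\delta P\}-\frac{\beta_0}{2}\Phi\Big],
\qquad \delta P_{qg}=2T_Rz,\quad\delta P_{qq}=0 .
\label{eq:miss}
\end{equation}
A complete TMD factorization at order $1/Q^2$ must recover
Eq.~(\ref{eq:miss}) from its remaining terms.

\subsection{Higher orders}

Our result also fixes the leading logarithms to all orders under one
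assumption, which we have not proved. Suppose that, in impact parameter
space, $\Sigma_0$ and $\Sigma_2$ each equal
$b_T^{-2}e^{-\bar\alpha t^2/2}$, with $t=\ln(Q^2b_T^2)$, times a series
with at most one power of $t$ per power of $\alpha_s$. To leading
logarithmic accuracy, the Bessel transform of order two for $\Sigma_2$ sets
$t=L$, while that of order zero for $\Sigma_0$ integrates $t$ from 0 to
$L$. Matching at order $\alpha_s$ then gives
\begin{equation}
\Sigma_2=\bar\sigma\,\bar\alpha L\,e^{-\bar\alpha L^2/2},\qquad
\Sigma_0=\bar\sigma\int_0^Ldt\,
(\bar\alpha+c\,\bar\alpha^2t^2)\,e^{-\bar\alpha t^2/2},
\end{equation}
since terms $\alpha_s^nt^n$ with $n\geq3$ are subleading. Our value of
$c_3$ requires $c=0$. Under this assumption, and at fixed coupling,
$\Sigma_0-\Sigma_2$ has no Sudakov suppression and tends to
$\bar\sigma\sqrt{\pi\bar\alpha/2}$ as $q_T\to0$. The mechanism resembles
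the one found by Parisi and Petronzio for the cross section \cite{PP}.

\section{Summary and outlook}
\label{sec:sum}

We have derived the $\alpha_s^2L^3$ and $\alpha_s^2L^2$ terms of the
Lam-Tung violation in QCD, and the leading logarithm of its gluon-gluon
channel. They show that the resummation of $W_L$ and $W_{\Delta\Delta}$
cannot be reduced to a common kinematic factor times the cross section.
They also identify the first logarithm of the violation that kinematic
power corrections fail to describe.

The single logarithm in the quark-initiated channels has not been
calculated here. It will be needed, together with the constant term, for
quantitative extractions of the Boer-Mulders function, especially at
fixed-target energies where $L$ is not large. We have made no numerical
comparison; the coefficient functions of Ref.~\cite{CCFR} would allow
Eqs.~(\ref{eq:c}) and (\ref{eq:gg}) to be tested channel by channel.

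\appendix

\section{Power counting across a rapidity gap}
\label{app:A}

In this appendix we establish properties (i)--(iii). Let one gap grow while
the other two and all transverse momenta stay fixed. Then $Q\to\infty$,
and the partons on each side of the gap keep fixed momentum fractions. This
is an ordinary collinear limit of a tree amplitude, to which the standard
power counting applies \cite{power}.

Each graph separates into collinear factors and a hard part containing the
photon vertex. The connecting lines carry physical polarizations, and the
non-pole parts of their propagators are assigned to the hard part. The
collinear factors are independent of $Q$. By dimensional analysis, a hard
part with $n$ parton legs, expanded to order $d$ in transverse momenta,
scales as $Q^{3-n-d}$.

The components $J^{r,l}$ carry angular momentum $m=\pm1$ about the beam
axis, and $J^\pm$ carry $m=0$. The term of order $d$ contributes only if
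$|m-m_0|\leq d$, where $m_0$ is the angular momentum supplied by the legs.
A gluon supplies $\pm1$. By chirality conservation, a quark line that
crosses from one side to the other supplies $\sigma=\pm1$, and one that
returns to the same side supplies 0. For a single crossing line, the
external helicities fix $\sigma$. The largest possible contributions are:
\begin{enumerate}
\item A crossing line ($n=2$) gives $(Q,\,1,\,1/Q)$ for
$m=(\sigma,0,-\sigma)$.
\item A crossing line and a gluon ($n=3$) give $(1/Q,\,1,\,1/Q)$.
\item A returning line and a gluon ($n=3$) give order 1 when $m$ is that of
the gluon, and at most $1/Q$ otherwise.
\item Four legs give at most $1/Q$.
\end{enumerate}
Cases 1 and 2 require odd fermion number on each side and case 3 requires
even fermion number, so they do not interfere. Since $\Lambda$ pairs $m$
with $-m$, it remains bounded.

At fixed $a$ and $b$, $\Lambda$ is rational in the exponentials of the
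gaps, once $\ell$ is defined with $q^+q^-=Q^2+q_T^2$ in place of $Q^2$.
Each propagator denominator is a monomial in these variables times a factor
that stays finite and nonzero when any set of gaps grows. Boundedness in
each gap separately therefore gives a joint Taylor expansion in the
decaying exponentials. The PDFs are smooth in the same variables, and (i)
follows.

For $\Delta_A\to\infty$, the incoming parton is alone on its side. If it is
a gluon, only cases 3 and 4 occur. Its helicity is fixed, so only one
transverse component of $J$ survives and $\Lambda\to0$. If it is a quark
and the photon is attached to another quark line, both lines enter the hard
part. Then $n=4$ and $m_0=\sigma$, and the graph scales as
$(Q^{-1},Q^{-2},Q^{-3})$. It drops out of $\Lambda$ even in the
interference with case 1. This gives (ii).

For $\Delta\to\infty$, $J^z$ receives contributions only from case 1 with
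$d=1$ and from case 2 with $d=0$. The former is linear in the transverse
momenta of the two sides. In the latter, one side supplies two legs and the
other supplies a single quark. In every term, one side therefore enters
only through its splitting amplitude and an on-shell quark along the beam.
The terms multiplying that splitting amplitude are precisely those of the
single-emission $J^z$ of the other side. This gives (iii).

\section{Currents for two soft partons}
\label{app:B}

We represent a vector by the matrix
$\left(\begin{smallmatrix}J^+&J^l\\J^r&J^-\end{smallmatrix}\right)$ and
take all partons as outgoing. A final-state parton has spinors
$\lambda=\tilde\lambda^*=(\sqrt{k^+},k^r/\sqrt{k^+})$, and
$s_{ij}=\ab{ij}[ji]$. Let quark leg 1 have positive helicity and leg 2
negative helicity; the other choice follows by parity. With incoming
momenta $p^+$ and $p^-$, we set
\begin{equation}
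\lambda_2=-\tilde\lambda_2=\sqrt{p^+}\,(1,0),\qquad
\tilde\lambda_1=-\lambda_1=\sqrt{p^-}\,(0,1).
\end{equation}
The Born current $\lambda_2\tilde\lambda_1$ has the single component
$J^l=\sqrt{p^+p^-}$.

The two-gluon tree amplitudes are known \cite{BGK,BDK}. For two positive
helicities, $J$ has an overall factor $\lambda_2$, so $J^r=J^-=0$. For two
negative helicities it has a factor $\tilde\lambda_1$, so $J^r=J^+=0$. In
both cases $\Lambda=0$. For helicities $a^+b^-$, the color orderings
${\rm I}=(1,a,b,2)$ and ${\rm II}=(1,b,a,2)$ have, apart from a factor
$2g^2$ and the color matrices,
\begin{align}
s_{ab}J_{\rm I}&=\frac{\ab{1b}[1a]}{\ab{1a}\,t_1}\lambda_2\tilde U
+\frac{\ab{b2}[2a]}{[b2]\,t_2}U\tilde\lambda_1
-\frac{U\tilde U}{\ab{1a}[b2]},\nonumber\\
s_{ab}J_{\rm II}&=\frac{[1a]^2}{[1b]\,t_1}\lambda_2\tilde U
-\frac{\ab{b2}^2}{\ab{a2}\,t_2}U\tilde\lambda_1
+\frac{[1a]\ab{b2}}{[1b]\ab{a2}}\lambda_2\tilde\lambda_1 .
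\end{align}
Here $U=\lambda_b[ba]+\lambda_2[2a]$,
$\tilde U=\tilde\lambda_1\ab{1b}+\tilde\lambda_a\ab{ab}$, and
$t_i=s_{ia}+s_{ib}+s_{ab}$. The spinor products are
\begin{gather}
\ab{1a}=[1a]=\sqrt{p^-k_a^+},\qquad
\ab{a2}=[a2]^*=-a\sqrt{p^+/k_a^+},\nonumber\\
\ab{ab}=[ba]^*=b\,(1-\rho)\sqrt{k_a^+/k_b^+},
\end{gather}
and the first line also holds for $b$. For large $p^\pm$ we have
$t_1\to-p^-(k_a^++k_b^+)$ and $t_2\to-p^+(k_a^-+k_b^-)$. Keeping the
leading term of each component gives, with $N=\sqrt{p^+p^-}/(ab^*)$,
\begin{align}
(J^l,J^+,J^-,J^r)_{\rm II}&=
N\Big(f,\;-\frac{a}{p^-}h_+,\;-\frac{b}{p^+}h_-,\;0\Big),\nonumber\\
(J^l,J^+,J^-,J^r)_{\rm I+II}&=
N\Big(1,\;-\frac{a}{p^-},\;-\frac{b}{p^+},\;\frac{ab}{p^+p^-}\Big).
\end{align}
Relative to the Born term, the color sum of $J^\mu J^{\nu*}$ is
\begin{equation}
C_F^2\,J^\mu_{\rm I+II}J^{\nu*}_{\rm I+II}
-\tfrac12C_FC_A\left(J^\mu_{\rm I}J^{\nu*}_{\rm II}
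+J^\mu_{\rm II}J^{\nu*}_{\rm I}\right).
\end{equation}
Each gluon brings the measure $(\alpha_s/2\pi^2)\,dy\,d^2k$, and
$d^2q_T\to\pi\,dq_T^2$. The Born current has $-J\cdot J^*=Q^2/2$, so the
weight for $A_0-A_2$ is $4\Lambda/Q^2$. Together these give
Eq.~(\ref{eq:Fsoft}).

A soft quark pair couples through the current
$j=2\lambda_b\tilde\lambda_a/s_{ab}$, or the same with
$a\leftrightarrow b$. We need it only when $K=k_a+k_b$ has no transverse
component. Since $\bar v(p_B)\gamma^+=0$, only emission from the parton of
hadron $B$ contributes to $J^+$. Apart from $g^2$ and color,
\begin{equation}
|J^+|=\left|\frac{\bar v(p_B)\,\gamma\!\cdot\!j\;
\gamma\!\cdot\!(p_B-K)\,\gamma^+u(p_A)}{(p_B-K)^2}\right|
=\frac{2\,|\bar v\,\gamma\!\cdot\!j\,u|}{q^-}
=\frac{\sqrt{p^+p^-}}{q^-}\,|j^r|.
\end{equation}
Compared with the gluon case, the factor $1/k^2$ is thus replaced by
$|j^r|^2/4=k_a^+k_b^-/s_{ab}^2=\xi^3(1-\xi)/k^2$, where we used
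$s_{ab}=k^2/[\xi(1-\xi)]$. The other helicity has $\xi\to1-\xi$, and the
color and flavor sum is $C_FT_Rn_f$. This is the last term of
Eq.~(\ref{eq:pair}).

\section{One-loop contribution}
\label{app:C}

Consider the helicities $1^+,a^+,2^-$, with $a$ the gluon; the others
follow by parity and charge conjugation. Let $e$ be the negative-helicity
lepton. The tree amplitude is proportional to
$\ab{2e}^2/(\ab{1a}\ab{a2})$. Define
\begin{equation}
v=\frac{s_{12}}{Q^2},\qquad v_i=\frac{s_{ia}}{Q^2},\qquad
u=\frac{\ab{1e}\ab{2a}}{\ab{1a}\ab{2e}},
\end{equation}
so that $v+v_1+v_2=1$. The one-loop correction \cite{GG,BDK} multiplies
the tree by $(\alpha_s/4\pi)(N_cM_1-M_2/N_c)$. Using the Schouten identity
and momentum conservation, the three-parton amplitudes of Ref.~\cite{BDK}
become
\begin{align}
M_1={}&-(1-v_2-uv_1)\,{\rm L}_0(v_2)
-\tfrac12(1-v_2-uv_1)^2\,{\rm L}_1(v_2)+\dots,\nonumber\\
M_2={}&-(1-u)^2\,{\rm Ls}+u(2-u)v_1{\rm L}_0(v_2)
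-\tfrac12u^2v_1^2{\rm L}_1(v_2)\nonumber\\
&+u(1-u)v_1{\rm L}_0(v)+(1-u)v_1(v_2+uv_1){\rm L}_1(v)+\dots .
\end{align}
The omitted terms are independent of $u$ and contain all the poles. The
functions, continued analytically to the relevant channel, are
\begin{gather}
{\rm L}_0(x)=\frac{\ln x}{1-x},\qquad
{\rm L}_1(x)=\frac{{\rm L}_0(x)+1}{1-x},\nonumber\\
{\rm Ls}={\rm Li}_2(1-v)+{\rm Li}_2(1-v_2)+\ln v\,\ln v_2-\frac{\pi^2}{6}.
\end{gather}
The coefficient of $u^2$ in the correction is $-v_1^2H/2$, where
\begin{gather}
H=\frac{\alpha_s}{2\pi}\Big\{C_F{\rm L}_1(v_2)
-\frac1{N_c}\left[{\rm L}_1(v)+{\rm Ls}_1\right]\Big\},\nonumber\\
{\rm Ls}_1=\frac{{\rm Ls}+v_1[{\rm L}_0(v)+{\rm L}_0(v_2)]}{v_1^2}.
\end{gather}

Only this coefficient matters. In the photon rest frame the amplitude is a
quadratic form $b_0e_2^2+2b_1e_1e_2+b_2e_1^2$ in the components of the
lepton spinor. The photon helicity amplitudes are $b_0$, $\sqrt2\,b_1$ and
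$b_2$, and
\begin{equation}
A_0-A_2=\frac{4\left(|b_1|^2-\re b_0b_2^*\right)}
{|b_0|^2+2|b_1|^2+|b_2|^2}.
\end{equation}
This combination is invariant under rotations about the $y$ axis, so we may
take leg 2 as the polar axis. The tree then has only $b_0$, and the first
correction is $-4\,\re(b_2/b_0)$. Write $u=u_0+\kappa\,e_1/e_2$. All parton
momenta lie in the $xz$ plane, so $\kappa$ is real. Leg 2 has energy
$Q|1-v_1|/2$, which gives $\kappa^2=|vv_2/v_1|/(1-v_1)^2$. Hence, in every
channel,
\begin{equation}
A_0-A_2=\frac{2\,|v\,v_1v_2|}{(1-v_1)^2}\,\re H .
\label{eq:loop}
\end{equation}
The tree cross section is proportional to $(1-v_1)^2/|v_1v_2|$. Thus $V$
is the integral of $|v|\,\re H$ over the rapidity of the emitted parton,
with a bounded, smooth weight.

Euler's identity for the dilogarithm gives, with $Y=v_1/(1-v_2)$,
\begin{align}
v_1^2\,{\rm Ls}_1={}&\left[\ln(1-Y)+Y\right]\ln v_2\nonumber\\
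&+\left[{\rm Li}_2(v_1+v_2)-{\rm Li}_2(v_2)
-v_1{\rm Li}_2'(v_1+v_2)\right],
\label{eq:Ls1}
\end{align}
and the same formula holds with $v_2$ replaced by $v$. Both brackets are of
order $v_1^2$.

In the annihilation channel $v\geq1$ and $v_{1,2}<0$, so the only large
logarithm is $\ln|v_2|$. For a soft gluon,
${\rm Ls}_1=-\frac12\ln|v_2|+{\cal O}(1)$, and
$\re H=(\alpha_s/4\pi)[C_A\ln|v_2|+{\cal O}(1)]$. With
$v_1v_2\to q_T^2/Q^2$, Eq.~(\ref{eq:loop}) becomes
Eq.~(\ref{eq:loopsoft}). Corrections to the coefficient of $\ln|v_2|$ are
confined to the ends of the rapidity range and contribute ${\cal O}(L)$.

In the Compton channel, $v<0$ is the invariant of the incoming and outgoing
quarks. It decreases exponentially as the outgoing quark moves away in
rapidity from the gluon beam. We use Eq.~(\ref{eq:Ls1}) if $v_2<0$, and
its partner with $v_2\to v$ if $v_2>0$. In both cases $|H|$ is bounded by a
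constant times $(1+|\ln|v||)(1+|\ln|v_2||)$, with
$|\ln|v_2||\leq L+{\cal O}(1)$. The factor $|v|$ makes the rapidity
integral converge, and the result is ${\cal O}(L)$.

\begin{thebibliography}{99}
\bibitem{DY} S.D. Drell and T.-M. Yan, Phys. Rev. Lett. 25 (1970) 316.
\bibitem{LT} C.S. Lam and W.-K. Tung, Phys. Rev. D 18 (1978) 2447;
D 21 (1980) 2712.
\bibitem{E615} J.S. Conway {\it et al.}, Phys. Rev. D 39 (1989) 92.
\bibitem{LHC} ATLAS Collaboration, JHEP 08 (2016) 159;
CMS Collaboration, arXiv:2604.25678.
\bibitem{Boer} D. Boer, Phys. Rev. D 60 (1999) 014012.
\bibitem{BV} D. Boer and W. Vogelsang, Phys. Rev. D 74 (2006) 014004.
\bibitem{BQR} E.L. Berger, J.-W. Qiu and R.A. Rodriguez-Pedraza,
arXiv:0707.3150; Phys. Rev. D 76 (2007) 074006, arXiv:0708.0578.
\bibitem{PQ} J.-C. Peng and J.-W. Qiu, arXiv:1401.0934, Sec.~3.3.
\bibitem{Mirkes} E. Mirkes, Nucl. Phys. B 387 (1992) 3;
E. Mirkes and J. Ohnemus, Phys. Rev. D 51 (1995) 4891.
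\bibitem{Gauld} R. Gauld, A. Gehrmann-De Ridder, T. Gehrmann,
E.W.N. Glover and A. Huss, JHEP 11 (2017) 003.
\bibitem{CCFR} S. Camarda, L. Cieri, G. Ferrera and L. Rossi,
arXiv:2609.37238.
\bibitem{CFRS} S. Camarda, G. Ferrera, L. Rossi and G.F. Sala,
arXiv:2607.21395.
\bibitem{CS} J.C. Collins and D.E. Soper, Phys. Rev. D 16 (1977) 2219.
\bibitem{PCMT} J.-C. Peng, W.-C. Chang, R.E. McClellan and O. Teryaev,
Phys. Lett. B 758 (2016) 384.
\bibitem{Balitsky} I. Balitsky, arXiv:2105.13391; arXiv:2404.15116.
\bibitem{PV} S. Pilo\~neta and A. Vladimirov, arXiv:2407.06277.
\bibitem{GT} N. Gramotkov and O. Teryaev, arXiv:2609.20362.
\bibitem{CSS} J.C. Collins, D.E. Soper and G. Sterman,
Nucl. Phys. B 250 (1985) 199.
\bibitem{PP} G. Parisi and R. Petronzio, Nucl. Phys. B 154 (1979) 427.
\bibitem{power} R.K. Ellis, H. Georgi, M. Machacek, H.D. Politzer and
G.G. Ross, Nucl. Phys. B 152 (1979) 285;
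J.C. Collins, D.E. Soper and G. Sterman, hep-ph/0409313.
\bibitem{BGK} F.A. Berends, W.T. Giele and H. Kuijf,
Nucl. Phys. B 321 (1989) 39.
\bibitem{BDK} Z. Bern, L.J. Dixon and D.A. Kosower,
Nucl. Phys. B 513 (1998) 3, hep-ph/9708239.
\bibitem{GG} W.T. Giele and E.W.N. Glover, Phys. Rev. D 46 (1992) 1980.
\end{thebibliography}

\end{document}
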